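\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\spn}{span}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{ex}[deff]{Example}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

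\begin{document}
\title{Spectral Multipliers on $MW^+$ Groups:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\section*{Abstract}
Given a $2$-step stratified group of class $MW^+$ and a commuting family of homogeneous sub-Laplacians and central derivatives, we ask whether a joint multiplier with an integrable (resp.\ Schwartz) convolution kernel must be a continuous (resp.\ Schwartz) function. When the family contains all the central derivatives, we answer both questions completely, for every such group and any number of sub-Laplacians. When it contains one sub-Laplacian and only some of the central derivatives, we prove that: i) both answers are positive unless a certain norm has a very rigid degeneracy, which we call a trap; ii) traps exist, and for at most two central derivatives they are exactly the obstruction. In particular, a discontinuous multiplier of such a family may have a Schwartz kernel.
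\end{small}

\section{Introduction}

Let $\Lc_A$ be a Rockland family\footnote{The terminology is explained in Sections~\ref{sec:2} and~\ref{sec:3}.} on a homogeneous group $G$, and denote by $\Kc(m)$ the right convolution kernel of $m(\Lc_A)$. The `kernel transform' $\Kc$ resembles an inverse Fourier transform in three respects (cf.~\cite{Martini,C1}):
\begin{itemize}
\item it is an isometry of $L^2(\beta)$ into $L^2(G)$, for a unique Radon measure $\beta$ on $\R^A$;
\item it is given by integration, with respect to $\beta$, against a bounded function $\chi$ on $\R^A\times G$;
\item it maps $\Sc(\R^A)$ continuously into $\Sc(G)$.
\end{itemize}
Two further properties may or may not hold:
\begin{itemize}
\item[$(RL)$] every bounded $m$ with $\Kc(m)\in L^1(G)$ agrees $\beta$-almost everywhere with an element of $C_0(\R^A)$;
\item[$(S)$] every bounded $m$ with $\Kc(m)\in\Sc(G)$ agrees $\beta$-almost everywhere with an element of $\Sc(\R^A)$.
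\end{itemize}

Property $(S)$ was proved for Gelfand pairs on Heisenberg groups in~\cite{ADR1,ADR2}, and both properties were studied for a single sub-Laplacian in~\cite{MRT}. Calzi~\cite{C1,C2} considered families $(\Lc_H,-iT_1,\dots,-iT_{n_2'})$ on $2$-step groups, where $\Lc_H$ consists of homogeneous sub-Laplacians and $T_1,\dots,T_{n_2}$ is a basis of the second layer. The closest work to ours is~\cite{C2}, which treats $MW^+$ groups. For $n_2'=n_2$, it proves $(RL)$ and $(S)$ on Métivier groups under a spectral hypothesis (Theorems 5.3 and 6.2), and it characterizes them for certain invariant families on $H$-type groups (Theorem 7.4). For $n_2'<n_2$ and one sub-Laplacian, it proves $(RL)$ on Métivier groups and under a connectedness hypothesis (Theorems 5.7 and 5.8), $(S)$ on Métivier groups under a curvature hypothesis (Theorem 6.5), and both on products of Heisenberg groups (Theorem 8.3).

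We obtain the following results on an \emph{arbitrary} $MW^+$ group.
\begin{itemize}
\item If $n_2'=n_2$, then property $(S)$, functional completeness, the continuity of $\chi$ and an explicit arithmetic condition $(Q)$ are equivalent (Theorem~\ref{teo:main}). Property $(RL)$ is strictly weaker, and we characterize it too (Theorem~\ref{teo:RL}).
\item If $n_2'<n_2$ and there is one sub-Laplacian, then $(RL)$ and $(S)$ hold whenever there are no traps (Theorems~\ref{teo:RL2} and~\ref{teo:S2}). This covers all Métivier groups, with no curvature hypothesis, and almost every choice of $T_1,\dots,T_{n_2'}$ on every group.
\item The absence of traps is also necessary when $n_2'\leq2$, and, for every $n_2'$, it is necessary if the properties are required of all the relevant quotients (Theorem~\ref{teo:trap}). There is a trap on a group of dimension $11$ (Example~\ref{ex:2}).
\end{itemize}
For $3\leq n_2'<n_2$ we do not characterize the two properties on a single group which has a trap. As in~\cite{C2}, we do not consider several sub-Laplacians when $n_2'<n_2$.

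Section~\ref{sec:2} collects some general tools, and Section~\ref{sec:3} sets up the analysis on $MW^+$ groups. Sections~\ref{sec:4} and~\ref{sec:5} deal with $(RL)$ and $(S)$, respectively. Section~\ref{sec:6} proves the equivalence theorem, and Section~\ref{sec:7} is devoted to traps and examples.

\section{Preliminaries}\label{sec:2}

\subsection{General Definitions and Notation}

We follow~\cite{C1,C2}, whose statements we number as in the arXiv versions. A finite family of commuting, homogeneous, left-invariant differential operators is a Rockland family if its members are formally self-adjoint, annihilate the constants, and are jointly hypoelliptic. We write $L^1_{\Lc_A}(G)$ and $\Sc_{\Lc_A}(G)$ for the spaces of integrable and of Schwartz kernels of bounded multipliers. A continuous multiplier with an integrable kernel vanishes at infinity on the spectrum~\cite[Proposition 3.2.11]{Martini}, so that only continuity is at stake in $(RL)$.

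The family is \emph{functionally complete} if $m$ agrees $\beta$-almost everywhere with a polynomial whenever $m(\Lc_A)$ is a differential operator. Property $(S)$ implies functional completeness~\cite[Proposition 2.10]{C2}.

\subsection{Smooth and Semi-Algebraic Functions}

We use the linear extension operators of Seeley~\cite{Seeley}, for a half-line, and of Stein~\cite[Chapter VI]{Stein}, for the epigraph of a Lipschitz function. Both are bounded for every $C^k$ norm. The next result rests on the theorem of Bierstone and Milman~\cite{BM}.

\begin{lem}[\cite{C2}, Theorem 2.7 and Corollary 3.4]\label{lem:comp}
Let $L\colon\R^d\to\R^p$ be linear and proper on $\R_+^d$, and set $q(\xi)=L(\xi_1^2,\dots,\xi_d^2)$. There is a continuous linear mapping $\Ec$, from the space of $w\in\Sc(\R^d)$ which are constant on the fibres of $q$ into $\Sc(\R^p)$, such that $(\Ec w)\circ q=w$.
\end{lem}

For the basic properties of semi-algebraic sets we refer to~\cite{BCR}. A Nash function is an analytic semi-algebraic function; semi-algebraic functions of class $C^\infty$ are Nash.

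\begin{lem}\label{lem:loj}
Let $\kappa\geq1$ be a semi-algebraic function on a compact set $B$. There are compact sets $B_0\subseteq\dots\subseteq B_d=B$ and constants $C,q$ such that $\kappa\leq C$ on $B_0$ and $\kappa\leq C\,\mathrm{dist}(\,\cdot\,,B_{i-1})^{-q}$ on $B_i\setminus B_{i-1}$.
\end{lem}

\begin{proof}
Starting from $B$, let $B_{i-1}$ be the closure of the set of discontinuities of $\kappa|_{B_i}$, and stop when $\kappa|_{B_i}$ is continuous. The dimension drops at each step. The bound is {\L}ojasiewicz's inequality~\cite[Proposition 2.6.4]{BCR}.
\end{proof}

\section{$MW^+$ Groups}\label{sec:3}

\subsection{Frames}

Let $G$ be a $2$-step stratified group with Lie algebra $\gf_1\oplus\gf_2$ and exponential coordinates $(x,t)$, and let $\Lc_H=(\Lc_\eta)_{\eta\in H}$ be a finite commuting family of homogeneous sub-Laplacians. Fix $\eta_0\in H$, and give $\gf_1$ the scalar product defined by $\Lc_{\eta_0}$. In an orthonormal basis $\Lc_\eta=-\sum(A_\eta)_{il}X_iX_l$, with $A_\eta$ positive definite and $A_{\eta_0}=I$. For $\omega\in\gf_2^*$ define $J_\omega$ by $\langle J_\omega x,x'\rangle=\omega([x,x'])$, and let $W$ be the set where $\det J_\omega=0$. We assume that $G$ is an $MW^+$ group, that is, $W\neq\gf_2^*$, and we write $\dim\gf_1=2n$. The Métivier groups are those with $W=\{0\}$.

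We fix a basis $T_1,\dots,T_{n_2}$ of $\gf_2$ and $n_2'\leq n_2$, and set
\[
\Lc_A=(\Lc_H,-iT_1,\dots,-iT_{n_2'}),\qquad \omega'=(\omega(T_1),\dots,\omega(T_{n_2'})).
\]
Commutativity means that $A_\eta J_\omega A_{\eta'}=A_{\eta'}J_\omega A_\eta$~\cite[Proposition 4.4]{C2}. Hence the $A_\eta$ commute with every $J_\omega$ and with one another. We call their joint eigenspaces the \emph{blocks}.

\begin{deff}
An \emph{$\omega$-frame} is a family $\PP=(P_1,\dots,P_n)$ of orthogonal projectors of rank $2$, with sum $I$, which commute with $J_\omega$ and each of which has its range in a block. Define $a_j\in\R^H$ and $b_j\geq0$ by $A_\eta P_j=a_{j,\eta}P_j$ and $|J_\omega|P_j=b_jP_j$. We number frames so that the $a_j$ do not depend on the frame. A function is \emph{radial} for $\PP$ if it depends only on the $|P_jx|$.
\end{deff}

Set $Y(b)=b(2\N+1)$ for $b>0$ and $Y(0)=\R_+$. With $\ell_k(t)=L_k(t)e^{-t/2}$ the Laguerre functions and $\mathrm J_0$ the Bessel function, put
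\[
\varphi_{b,b(2k+1)}(r)=\ell_k(br^2/2)\quad(b>0),\qquad \varphi_{0,y}(r)=\mathrm J_0(\sqrt y\,r).
\]
These functions are bounded by $1$ and jointly continuous in $(b,y,r)$. For $y\in Y=\prod_jY(b_j)$ and $F\in L^1(\gf_1)$, define
\[
\lambda(y)=\sum_jy_ja_j,\qquad \Phi_y(x)=\prod_j\varphi_{b_j,y_j}(|P_jx|),\qquad \widehat F(\PP,y)=\int F\,\Phi_y .
\]
If $\omega\notin W$, we also index $y$ by $\gamma\in\N^n$, where $y_j=b_j(2\gamma_j+1)$, and write $\lambda_\gamma(\omega)$ and $\Phi_\gamma$.

For $f\in L^1(G)$ put $f^\omega(x)=\int f(x,t)e^{-i\omega(t)}\,\dd t$; the mapping $\omega\mapsto f^\omega\in L^1(\gf_1)$ is bounded and uniformly continuous. This transform turns $\Lc_\eta$ into a twisted Laplacian $\Lc_\eta^\omega$. We denote by $k_\omega(u)$ the twisted convolution kernel of $u(\Lc_H^\omega)$. The following facts are the standard Laguerre--Hankel calculus (cf.~\cite{Th} and~\cite[\S2]{MM}).
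\begin{itemize}
\item[(F1)] Fix any $\omega$-frame. An integrable $F$ equals $k_\omega(u)$ if and only if it is radial and $\widehat F(\PP,y)=u(\lambda(y))$ for almost every $y$, each factor of $Y$ carrying the counting or the Lebesgue measure. If $u$ is continuous, the equality then holds for every $y$.
\item[(F2)] If $\omega\notin W$, then $k_\omega(u)=(2\pi)^{-n}b_1\cdots b_n\sum_\gamma u(\lambda_\gamma(\omega))\Phi_\gamma$.
\item[(F3)] $f=\Kc(m)$ if and only if $f^\omega=k_\omega(m(\,\cdot\,,\omega'))$ for almost every $\omega$. Up to a constant, $\beta$ is the image under $(\omega,\gamma)\mapsto(\lambda_\gamma(\omega),\omega')$ of the product of $b_1\cdots b_n\,\dd\omega$ and the counting measure.
\end{itemize}
The mapping $(\omega,\PP,y)\mapsto(\lambda(y),\omega')$ is proper, and its image $\Sigma$ is the spectrum of $\Lc_A$. Compactness of the set of frames and dominated convergence give the next lemma.

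\begin{lem}\label{lem:lim}
Let $\omega_k\to\omega$ and $F_k\to F$ in $L^1(\gf_1)$, with $F_k$ radial for an $\omega_k$-frame $\PP_k$. Along a subsequence, $\PP_k$ converges to an $\omega$-frame $\PP$ for which $F$ is radial. Every $y\in Y$ is a limit of points $y_k$ admissible for $\PP_k$, and $\widehat F_k(\PP_k,y_k)\to\widehat F(\PP,y)$ whenever $y_k\to y$.
\end{lem}

\begin{lem}\label{lem:cont}
Let $f=\Kc(m)\in L^1(G)$. Then $m$ has a continuous representative if and only if $\widehat{f^\omega}(\PP,y)$ depends only on $(\lambda(y),\omega')$. For that representative, $f^\omega=k_\omega(m(\,\cdot\,,\omega'))$ for every $\omega$.
\end{lem}

\begin{proof}
If $m$ is continuous, the last identity passes from almost every $\omega$ to every $\omega$ by Lemma~\ref{lem:lim} and (F1). Then (F1) applies to every frame. Conversely, $\widehat{f^\omega}(\PP,y)$ is continuous in $(\omega,\PP,y)$. If it factors through the proper mapping onto $\Sigma$, it defines a continuous function there, which represents $m$ by (F3).
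\end{proof}

\subsection{Relations among the Eigenvalues}

A \emph{chart} is an open ball $U\subseteq\gf_2^*\setminus W$ together with an $\omega$-frame depending analytically on $\omega\in U$. Charts cover a non-empty Zariski open set (cf.~\cite[Lemmas 4 and 5]{MM} and~\cite[\S4]{C2}). Put
\[
R_U=\Big\{k\in\Z^n\colon \sum\nolimits_jk_jb_j(\omega)a_j=0\text{ for every }\omega\in U\Big\}.
\]
For almost every $\omega\in U$, we have $\lambda_\gamma(\omega)=\lambda_\delta(\omega)$ if and only if $\gamma-\delta\in R_U$. Let $r$ be the dimension of the span of the $\Lc_\eta$. The space $K=\{y\in\R^n\colon\sum y_ja_j=0\}$ has dimension $n-r$ and contains $b(\omega)R_U$, where $b(\omega)=\mathrm{diag}(b_j(\omega))$.

\begin{deff}
We say that $\Lc_H$ satisfies condition $(Q)$ if $R_U$ has rank $n-r$ for some chart $U$. We say that it is \emph{isospectral} if, on each block, the eigenvalues of $|J_\omega|$ are constant multiples of one hilbertian seminorm of $\omega$.
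\end{deff}

If the ratios $b_i/b_j$ within each block are constant on one chart, then $\Lc_H$ is isospectral. Indeed, the $b_j^2$ are then multiples of the trace of $-J_\omega^2$ on the block, and the resulting formula for the characteristic polynomial of $J_\omega$ is a polynomial identity.

In the isospectral case we number frames so that each $b_j$ is a fixed seminorm. The eigenprojectors of $J_\omega^2$ on a block are rational in $\omega$, and regular where $J_\omega$ does not vanish on that block. There, by the Gram--Schmidt process, any frame of the block extends analytically to nearby $\omega$.

\begin{lem}\label{lem:Q}
Assume $(Q)$. Then $\Lc_H$ is isospectral, and $\{1,\dots,n\}$ is partitioned into classes $I_h$, corresponding to sums of blocks $V_h$, such that:
\begin{enumerate}
\item $b_j=c_jN_h$ for $j\in I_h$, where $c_j>0$ and $N_h$ is a non-zero hilbertian seminorm;
\item the spaces $S_h=\spn\{a_j\colon j\in I_h\}$ form a direct sum;
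\item $K\cap\R^{I_h}$ is spanned by vectors $(c_jk_j)$ with $k\in\Z^{I_h}$, so that $\sum_{j\in I_h}\Z c_ja_j$ is discrete.
\end{enumerate}
\end{lem}

\begin{proof}
We have $K=b(\omega)\spn R_U$ for every $\omega\in U$. So $K$ is invariant under the diagonal matrices $b(\omega)b(\omega_1)^{-1}$, and splits along their joint eigenspaces $\R^{I_h}$. Here $i$ and $j$ are in the same class if and only if $b_i/b_j$ is constant on $U$. The splitting gives 2, and shows that each block lies in one class; 1 follows. The rational space $\spn R_U$ splits in the same way, whence 3.
\end{proof}

In particular, for one sub-Laplacian $(Q)$ means that \emph{the eigenvalues of $J_\omega$ are $\pm ic_j|\omega|$ for a hilbertian norm and positive integers $c_j$.}

\subsection{The Trace Norm}\label{sec:3.3}

Here $\card(H)=1$ and $n_2'<n_2$. Write $\omega=(\nu,z)$, with $\nu=\omega'$ and $z\in Z=\R^{n_2-n_2'}$, and set
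\[
N(\omega)=\tfrac12\tr|J_\omega|=\sum\nolimits_jb_j,\qquad\rho(\nu)=\min_zN(\nu,z),\qquad\Delta_\nu=\{z\colon N(\nu,z)=\rho(\nu)\}.
\]
Then $N$ is a semi-algebraic norm, analytic outside $W$, and $\Sigma=\{(\lambda,\nu)\colon\lambda\geq\rho(\nu)\}$. The set $\Delta_\nu$ is compact and convex; we write $\Delta_\nu^\circ$ for its interior in $Z$. We call $\nu$ \emph{flat} if $(\nu,z)\notin W$ for some $z\in\Delta_\nu^\circ$.

\begin{lem}\label{lem:norm}
If $\{\nu\}\times\Delta_\nu$ does not meet $W$, then $\Delta_\nu$ is a point, where the Hessian of $N(\nu,\,\cdot\,)$ is positive definite. If $\nu$ is flat, then $\{\nu\}\times\Delta_\nu^\circ$ does not meet $W$, while $\{\nu\}\times\partial\Delta_\nu\subseteq W$.
\end{lem}

\begin{proof}
Take $\omega\in(\{\nu\}\times\Delta_\nu)\setminus W$ and $e\in Z$. Let $\alpha_p$ be the eigenvalues of $iJ_\omega$, and $(B_{pq})$ the matrix of $iJ_e$ in an orthonormal eigenbasis. Second-order perturbation theory~\cite[Chapter II]{Kato} gives
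\[
\partial_e^2N(\omega)=2\sum_{\alpha_p>0>\alpha_q}\frac{|B_{pq}|^2}{\alpha_p-\alpha_q}.
\]
So the kernel $Z_1$ of the Hessian consists of the $e$ for which $J_e$ commutes with $\mathcal I=J_\omega|J_\omega|^{-1}$. For $e\in Z_1$ the operator $S(e)=-\mathcal IJ_{\omega+e}$ is symmetric, and $2N(\omega+e)=\tr|S(e)|\geq\tr S(e)$, with equality exactly when $S(e)\geq0$. Since $S(0)>0$ and $\omega$ is a minimum point, the affine function $\tr S$ is constant. Hence the minimum points in $\omega+Z_1$ are given by $S\geq0$. The relative interior of this compact set is given by $S>0$, and its relative boundary lies in $W$. Thus $Z_1=\{0\}$ in the first case, while in the second we may choose $\omega$ so that $Z_1=Z$.
\end{proof}

Let $\nu$ be flat. For $z\in\Delta_\nu^\circ$, expand $N(\nu+v,z)$ in homogeneous polynomials of $v$. If some term depends on $z$, let $g(v,z)=g_v(z)$ be the first one that does, and $k$ its degree. It is a Nash function. Each $g_v$ is convex, because $g_v-g_v(z_0)$ is the limit of $\tau^{-k}(N(\nu+\tau v,\,\cdot\,)-N(\nu+\tau v,z_0))$ as $\tau\to0^+$.

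\begin{deff}\label{def:trap}
A flat $\nu$ is a \emph{trap} if $g$ exists and there is $v_0$ such that:
\begin{itemize}
\item $g_{v_0}$ has a unique minimum point in $\Delta_\nu^\circ$;
\item every $g_v$ is constant on each level set of $g_{v_0}$ sufficiently close to that point.
\end{itemize}
\end{deff}

\section{Property $(RL)$}\label{sec:4}

For the full family, continuity may fail either where two eigenvalues cross or where the spectrum becomes continuous. Theorem~\ref{teo:RL} has one condition for each possibility. For $n_2'<n_2$, the multiplier is always continuous in the interior of $\Sigma$, and the difficulty lies over the flat points.

\subsection{The Case $n_2'=n_2$}

When $\Lc_H$ is isospectral, let $\tilde b_j$ be a linear form with $|\tilde b_j|=b_j$ if there is one, and $\tilde b_j=b_j$ otherwise. Define
\[
R=\Big\{k\in\Z^n\colon\sum\nolimits_jk_j\tilde b_ja_j\equiv0\Big\},\qquad I(\omega)=\{j\colon b_j(\omega)=0\},\qquad\eps(\omega)=\mathrm{diag}(\mathrm{sgn}\,\tilde b_j(\omega)).
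\]
The $\tilde b_j$ are analytic on a connected open set of full measure. Hence, for almost every $\omega$, we have $\lambda_\gamma(\omega)=\lambda_\delta(\omega)$ if and only if $\eps(\omega)(\gamma-\delta)\in R$.

\begin{teo}\label{teo:RL}
Assume that $n_2'=n_2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Lc_A$ satisfies property $(RL)$;
\item[(ii)] all the kernels in $\Sc_{\Lc_A}(G)$ have continuous multipliers;
\item[(iii)] $\Lc_H$ is isospectral and, for every $\omega_0\in\gf_2^*$, with $I=I(\omega_0)$:
\begin{enumerate}
\item[(a)] if $k\in\Z^n$ and $\sum_jk_j\tilde b_j(\omega_0)a_j\in\spn\{a_j\colon j\in I\}$, then $k\in R+\Z^I$;
\item[(b)] if $\alpha\in\R^I$, if $\sum_{j\in I}\alpha_jP_j$ is the same operator for all $\theta$-frames with $\theta\notin W$, and if $\sum_jk_j\alpha_j\tilde b_j\equiv0$ for every $k\in R\cap\Z^I$, then there is $p\in\R^H$ such that $\alpha_j=\langle p,a_j\rangle$ for $j\in I$.
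\end{enumerate}
\end{enumerate}
\end{teo}

\begin{proof}
Clearly (i) implies (ii). We prove that (ii) implies (iii) in {\bf1}--{\bf2}, and that (iii) implies (i) in {\bf3}--{\bf5}.

{\bf1.} We first construct some kernels. Let $\gf_1=V'\oplus V_0$, with $V'$ and $V_0$ sums of blocks. Suppose that, on an open set $U$, $J_\omega|_{V'}$ is invertible and has an analytic frame. We denote by $\gamma'$ the Laguerre indices relative to $V'$. Take $\psi\in C_c^\infty(U)$ and a finite set $\Lambda$ of such indices. Multiply a finite sum of Laguerre functions on $V'$ by the twisted heat kernel of $V_0$, which is smooth in $\omega$ with values in $\Sc(V_0)$ by Mehler's formula. We obtain $f\in\Sc(G)$ such that $f^\omega$ is radial and
\begin{equation}\label{eq:test}
\widehat{f^\omega}(\PP,y)=\psi(\omega)\mathbf 1_\Lambda(\gamma')\,e^{-\lambda(y)_{\eta_0}}
\end{equation}
for every frame which completes the given one. If the right-hand side depends only on $\lambda(y)$ for almost every $\omega$, then $f\in\Sc_{\Lc_A}(G)$. By (ii) and Lemma~\ref{lem:cont}, it then does so for every $\omega$.

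{\bf2.} Suppose that $b_i/b_j$ is not constant on a chart $U$, for two indices of the same block. Then it equals a fraction $p/q$ at some $\omega_0\in U$. The indices $\gamma=qe_i$ and $\delta=pe_j$ have the same eigenvalue at $\omega_0$, but $\gamma-\delta\notin R_U$. The choice $V'=\gf_1$, $\Lambda=(\gamma+R_U)\cap\N^n$ contradicts {\bf1}. So $\Lc_H$ is isospectral.

Now fix $\omega_0$, take $V_0=\ker J_{\omega_0}$, and work near $\omega_0$. Let $R'$ be the projection of $\eps(\omega_0)R$ on the coordinates outside $I$. Its elements satisfy $\sum k_jb_j(\omega_0)a_j=0$, so that each coset of $R'$ contains finitely many indices $\gamma'$. If (a) fails, there are two points $y$ over $\omega_0$ with the same $\lambda(y)$ whose indices $\gamma'$ lie in different cosets. Taking for $\Lambda$ the indices in one of them contradicts {\bf1}.

Finally, take $\alpha$ as in (b), and $\Lambda=\{0\}$, which is the set of indices in the coset $R'$. Apply to $f$ the second-order operator associated with the constant matrix $\sum\alpha_jP_j$. This multiplies~\eqref{eq:test} by $\sum_{j\in I}\alpha_jy_j$ when $\omega\notin W$. The hypothesis on $\alpha$ says that the result still depends only on $\lambda(y)$ for almost every $\omega$. Let $\omega\to\omega_0$ and use Lemma~\ref{lem:cont}. We find that $\sum\alpha_jy_j$ is a function of $\sum y_ja_j$ on $\R_+^I$, which is (b).

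{\bf3.} Assume (iii), and take $f\in L^1_{\Lc_A}(G)$. By an \emph{eigenspace} at $\omega$ we mean an eigenspace of $J_\omega^2$ in a block. For almost every $\omega$, $f^\omega$ is radial for all frames. The rotations of the planes of all frames generate the unitary group of each eigenspace. Therefore $f^\omega$ depends only on the norms of the components of $x$ in the eigenspaces. Moreover,
\begin{equation}\label{eq:rel}
\widehat{f^\omega}(\PP,\gamma)=\widehat{f^\omega}(\PP,\delta)\qquad\text{if }\eps(\omega)(\gamma-\delta)\in R .
\end{equation}
By continuity, both statements hold for every $\omega\notin W$ and every frame.

Fix $\omega_0$, and let $V_0,V',R'$ be as in {\bf2}. Fix an $\omega_0$-frame of $V'$, and define
\[
w_{\gamma'}(\xi)=\int f^{\omega_0}(x'+x_0)\,\Phi_{\gamma'}(x')\,e^{-i\langle\xi,x_0\rangle}\,\dd x'\,\dd x_0\qquad(\xi\in V_0).
\]
Take $\theta\notin W$. On $V_0$ we have $J_{\omega_0+s\theta}=sJ_\theta$. We let $s\to0^+$ in the two statements above, using a fixed $\theta$-frame on $V_0$ and choosing the indices so that $sb_j(\theta)(2\gamma_j+1)\to y_j=|P_j\xi|^2$ for $j\in I$. We find that $f^{\omega_0}$ is radial, and that:
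\begin{itemize}
\item[(1)] $w_{\gamma'}$ is invariant under the orthogonal group of each eigenspace at $\theta$ contained in $V_0$;
\item[(2)] $w_{\gamma'}=w_{\delta'}$ if $\gamma'-\delta'\in R'$;
\item[(3)] as a function of $y\in(\R_+^*)^I$, $w_{\gamma'}$ is constant in the direction $(k_j\tilde b_j(\theta))_j$, for every $k\in R\cap\Z^I$.
\end{itemize}
For (3), apply~\eqref{eq:rel} with the relation $\lfloor t/2s\rfloor k$, for $t$ small and fixed.

{\bf4.} Let $\Gamma$ be the closed group of the isometries of $V_0$ which preserve all the $w_{\gamma'}$. Consider the maximal subspaces $E_i$ of dimension at least $2$ such that $O(E_i)\subseteq\Gamma$. They are mutually orthogonal. Otherwise, $\Gamma$ would contain the reflection along a vector $v$ which is neither in $E_i$ nor orthogonal to it. Since $\mathfrak{so}(d)$ is maximal in $\mathfrak{so}(d+1)$ for $d\geq2$, it would then contain $O(E_i+\R v)$.

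By (1), each eigenspace at $\theta$ in $V_0$ lies in some $E_i$. The index $i$ does not depend on $\theta$, since the trace of the product of the two projectors is an integer-valued rational function of $\theta$. Thus $I$ is partitioned into sets $I_i$, and $w_{\gamma'}$ is a function of the variables $Y_i=\sum_{j\in I_i}y_j$, that is, of the squared norms of the components of $\xi$ in the $E_i$.

Let $D$ be the span of the vectors $(\sum_{j\in I_i}k_j\tilde b_j(\theta))_i$, for $k\in R\cap\Z^I$ and $\theta\notin W$. By (3), convexity and continuity, $w_{\gamma'}$ depends only on $(Y_i)$ modulo $D$. Every element of $D^\perp$, seen as a vector of $\R^I$ which is constant on each $I_i$, satisfies the hypotheses of (b). Hence $w_{\gamma'}(\xi)$ depends only on $\sum_{j\in I}y_ja_j=(\langle A_\eta\xi,\xi\rangle)_\eta$.

{\bf5.} If $(\gamma',\xi)$ and $(\delta',\xi')$ have the same eigenvalue, then $\gamma'-\delta'\in R'$ by (a). So the contributions of $V'$ to the eigenvalue agree, and then so do those of $V_0$. By (2) and {\bf4}, $w_{\gamma'}(\xi)=w_{\delta'}(\xi')$. Thus $f^{\omega_0}=k_{\omega_0}(u)$ for a continuous $u$. Since $\omega_0$ is arbitrary, (F1) and Lemma~\ref{lem:cont} give (i).
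\end{proof}

For one sub-Laplacian, (a) is automatic and (b) only concerns $\omega_0=0$.

\begin{cor}\label{cor:RL}
If $\card(H)=1$ and $n_2'=n_2$, then $(RL)$ holds if and only if:
\begin{itemize}
\item the eigenvalues of $J_\omega$ are $\pm ic_j|\omega|$, for a hilbertian norm and real numbers $c_j>0$;
\item if $\sum\alpha_jP_j$ is the same for all frames outside $W$, and $(\alpha_jc_j)$ satisfies every integer linear relation satisfied by $(c_j)$, then all the $\alpha_j$ are equal.
\end{itemize}
In particular, $(RL)$ can only hold on Métivier groups.
\end{cor}

\subsection{The Case $n_2'<n_2$}

We keep the hypotheses and the notation of Section~\ref{sec:3.3}. For $f\in L^1(G)$, we denote by $f_\nu$ the mapping $z\mapsto f^{(\nu,z)}$.

\begin{deff}
Fix $\nu$, and let $F\colon Z\to L^1(\gf_1)$ be bounded and continuous. Put
\[
M_F(z)=\int F(z)(x)\,e^{-\frac14\langle|J_{(\nu,z)}|x,x\rangle}\,\dd x .
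\]
We say that $F$ has \emph{symbol} $u$ over $\nu$ if every $F(z)$ is radial for some $(\nu,z)$-frame $\PP$, and $\widehat{F(z)}(\PP,y)=u(\lambda(y))$ whenever $\lambda(y)>\rho(\nu)$. We write $M_f(\nu,z)$ for $M_{f_\nu}(z)$; this is a continuous function on $\gf_2^*$.
\end{deff}

The function $M_F$ is the transform at $y=(b_j)$, so that
\begin{equation}\label{eq:M}
M_F(z)=u(N(\nu,z))\qquad(z\notin\Delta_\nu).
\end{equation}
Every point of $\partial\Delta_\nu$ is the origin of a half-line which meets $\Delta_\nu$ only there. Hence $u$ extends continuously to $[\rho(\nu),\infty)$, and $M_F=u(\rho(\nu))$ on $\partial\Delta_\nu$.

\begin{lem}\label{lem:def}
If $F$ has symbol $u$ over $\nu$, then $F(z)=k_{(\nu,z)}(u)$, except possibly when $\nu$ is flat and $z\in\Delta_\nu^\circ$. The equality holds for all $z$ if $M_F$ is constant on $\Delta_\nu$.
\end{lem}

\begin{proof}
By (F1), the only point to check is $y=(b_j)$ for $z\in\Delta_\nu$. We have just done so for $z\in\partial\Delta_\nu$. If $(\nu,z)\in W$, this point is not isolated in $Y$, and continuity applies.
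\end{proof}

\begin{lem}\label{lem:sym}
Let $f\in L^1_{\Lc_A}(G)$. Every $f_\nu$ has a symbol $m_1(\,\cdot\,,\nu)$, and $m_1$ represents the multiplier of $f$. If $\tau^{-l}f_{\nu+\tau v}$ converges uniformly to $F$ as $\tau\to0^+$, then $F$ has a symbol over $\nu$.
\end{lem}

\begin{proof}
{\bf1.} Let $f=\Kc(m)$. Take $\lambda_0>\rho(\nu_0)$ and $z_0\in\Delta_{\nu_0}$. For $(\lambda,\nu)$ near $(\lambda_0,\nu_0)$ and a unit vector $e\in Z$, convexity gives a unique $s>0$ such that $N(\nu,z_0+se)=\lambda$. The mapping $(\lambda,\nu,e)\mapsto(\nu,z_0+se)$ is a homeomorphism onto an open set, with a locally Lipschitz inverse. By (F3), $M_f(\nu,z_0+se)=m(\lambda,\nu)$ for almost every $(\lambda,\nu,e)$. So the left-hand side, being continuous, does not depend on $e$.

We obtain a continuous function $m_1$ on the interior of $\Sigma$, equal to $m$ Lebesgue almost everywhere, such that $M_f(\omega)=m_1(N(\omega),\nu)$ whenever $N(\omega)>\rho(\nu)$. As above, each $m_1(\,\cdot\,,\nu)$ extends continuously to $\rho(\nu)$.

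{\bf2.} Since $\beta$ may have a singular part, we must still prove that $m=m_1$ $\beta$-almost everywhere (compare~\cite[Theorem 5.8]{C2}). Fix a non-zero $e\in Z$. For almost every line $\omega(s)=(\nu,z+se)$, the identity in (F3) holds for almost every $s$, and $m(\,\cdot\,,\nu)=m_1(\,\cdot\,,\nu)$ almost everywhere on $[\rho(\nu),\infty)$. By Rellich's theorem~\cite[Chapter II, \S6]{Kato}, such a line carries an analytic frame $\PP(s)$, for which the $b_j$ are absolute values of analytic functions.

Fix $\gamma$. The function $\lambda_\gamma(s)=\sum b_j(s)(2\gamma_j+1)$ is continuous, proper, and analytic on finitely many pieces. The corresponding transform $w(s)$ of $f^{\omega(s)}$ is continuous, and equals $m(\lambda_\gamma(s),\nu)$ almost everywhere. On the closure of a piece where $\lambda_\gamma$ is not constant, it follows that $w=m_1(\lambda_\gamma,\nu)$. On a maximal interval where $\lambda_\gamma$ is constant, $w$ is constant too, and the end-points belong to pieces of the first kind. So $w=m_1(\lambda_\gamma,\nu)$ on the whole line. By (F3), $m=m_1$ $\beta$-almost everywhere. Lemma~\ref{lem:lim} and the interior continuity of $m_1$ now show that $f_\nu$ has symbol $m_1(\,\cdot\,,\nu)$ for every $\nu$.

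{\bf3.} If $\lambda_\tau\to\lambda=N(\nu,z)>\rho(\nu)$, then by {\bf1} there are $z_\tau\to z$ with $N(\nu+\tau v,z_\tau)=\lambda_\tau$. By~\eqref{eq:M}, $\tau^{-l}m_1(\lambda_\tau,\nu+\tau v)\to M_F(z)$. So this limit depends only on $\lambda$, and it is a symbol of $F$ by Lemma~\ref{lem:lim}.
\end{proof}

The next lemma is where the absence of traps is used, both for $(RL)$ and for $(S)$.

\begin{lem}\label{lem:key}
Let $\nu$ be flat, but not a trap. Take $f\in L^1_{\Lc_A}(G)$, and put $F_v=\lim_{\tau\to0^+}\tau^{-l}f_{\nu+\tau v}$. Assume either that $l=0$, or that $f\in\Sc(G)$, that $v\mapsto f_{\nu+v}$ vanishes to order $l$ at $0$, and that every $F_v$ has symbol $0$. Then every $M_{F_v}$ is constant on $\Delta_\nu$.
\end{lem}

\begin{proof}
Put $D=\Delta_\nu^\circ$ and $M(v,z)=M_{F_v}(z)$. This is a homogeneous polynomial of degree $l$ in $v$, and the locally uniform limit in $z$ of $\tau^{-l}M_f(\nu+\tau v,z)$. Let $M_\partial(v)$ be its constant value on $\partial D$.

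If $g$ does not exist, then $N$ is locally independent of $z$ near $\{\nu\}\times D$. So is $M_f$, which equals $m(N(\omega),\omega')$ almost everywhere, and we are done. We therefore assume that $g$ exists.

{\bf1.} Suppose that $z\in D$ is not a minimum point of $g_v$. Let $z'$ be either a point of $D$ with $g_v(z')=g_v(z)$, or a point of $\partial D$ in the closure of $\{g_v\leq g_v(z)\}$. We claim that $M(v,z)=M(v,z')$.

By convexity, every ball about $z'$ contains a point $z^-\in D$ with $g_v(z^-)<g_v(z)$. It also contains a point $z^+$ which either is in $D$ with $g_v(z^+)>g_v(z)$, or is outside $\Delta_\nu$. For small $\tau>0$,
\[
N(\nu+\tau v,z^-)<N(\nu+\tau v,z)<N(\nu+\tau v,z^+).
\]
So the ball contains a point $z_\tau$ at the same level as $z$, and this level is not the minimum. By~\eqref{eq:M}, $M_f(\nu+\tau v,z_\tau)=M_f(\nu+\tau v,z)$. Divide by $\tau^l$, let $\tau\to0$, and shrink the ball.

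{\bf2.} Let $\Oc$ be the set of $(v,z)$ such that $z$ is not a minimum point of $g_v$ and $\{g_v\leq g_v(z)\}$ is compact in $D$. It is open and semi-algebraic; let $D_0$ be its projection on $D$. The pairs with $\dd_zg\neq0$ are dense, so that {\bf1} gives $M=M_\partial$ on $D\setminus\overline{D_0}$.

For $(v,z)\in\Oc$, the minimum set of $g_v$ is compact and convex, hence a point by analyticity. The set
\[
\Rc=\{(v,z,z')\colon(v,z)\in\Oc,\ z'\neq z,\ g_v(z')=g_v(z)\}
\]
is an analytic manifold, and its projection onto $\Oc$ is a surjective submersion. Let $\Rc_0$ be the subset where $\dd_v(g(v,z)-g(v,z'))=0$. We claim that $\Rc_0$ is nowhere dense.

Otherwise it contains a component of $\Rc$, which meets the fibre over some $v_0$. Radial projection from the minimum point of $g_{v_0}$ shows that this fibre is connected, up to exchanging $z$ and $z'$. So $\Rc_0$ contains a neighbourhood of the whole fibre. On that neighbourhood $\Rc$ is invariant under small translations of $v$. Hence, if $(v_0,z,z')\in\Rc$, the polynomial $v\mapsto g(v,z)-g(v,z')$ vanishes near $v_0$, and thus identically. This says that $\nu$ is a trap, a contradiction.

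{\bf3.} Let $D_1$ be the projection of $\Rc\setminus\Rc_0$ on the variable $z$. It is open, semi-algebraic, and dense in $D_0$. Fix $z_0\in D_1$. The $v$ for which some $(v,z_0,z')$ is in $\Rc\setminus\Rc_0$ form a non-empty open set. Choose such triples $(v_i,z_0,z_i)$ so that the evaluations at the $v_i$ form a basis of the dual of the space of homogeneous polynomials of degree $l$.

By the implicit function theorem there are Nash mappings $v_i(z)$, defined near $z_0$, with $v_i(z_0)=v_i$ and $g(v_i(z),z)=g(v_i(z),z_i)$. By {\bf1},
\[
M(v_i(z),z)=M(v_i(z),z_i).
\]
The right-hand side is a fixed polynomial evaluated at $v_i(z)$. Solving this linear system, we see that the coefficients of $M(\,\cdot\,,z)$ are Nash near $z_0$, and constant there if $l=0$.

{\bf4.} The set $D_1\cup(D\setminus\overline{D_0})$ is dense in $D$ and has finitely many components. If $l=0$, the continuous function $M$ takes finitely many values on it, and is therefore constant. In the other case $M(v,\,\cdot\,)$ is semi-algebraic and smooth on $D$, hence analytic. By Lemma~\ref{lem:def}, the smooth mapping $F_v$ vanishes outside $D$, so that $M(v,z)=O(\mathrm{dist}(z,\partial D)^L)$ for every $L$. A Nash function on an interval which vanishes to infinite order at an end-point is zero. Applying this to the chords of $D$ gives $M=0$.
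\end{proof}

\begin{teo}\label{teo:RL2}
Assume that $\card(H)=1$ and $n_2'<n_2$. If there are no traps, then $\Lc_A$ satisfies property $(RL)$.
\end{teo}

\begin{proof}
Take $f\in L^1_{\Lc_A}(G)$. By Lemmas~\ref{lem:def}, \ref{lem:sym} and~\ref{lem:key}, with $l=0$, we have $f^\omega=k_\omega(m_1(\,\cdot\,,\omega'))$ for every $\omega$, where each $m_1(\,\cdot\,,\omega')$ is continuous. Now apply (F1) and Lemma~\ref{lem:cont}.
\end{proof}

\section{Property $(S)$}\label{sec:5}

Both proofs in this section subtract Taylor expansions in the central frequency, a device which goes back to Geller~\cite{Geller} and was developed in~\cite{ADR1,C1}. The extension by bump functions in the first proof comes from~\cite{ADR1}. In the second proof the expansions are made uniform by a semi-algebraic stratification; this is what allows $W\neq\{0\}$.

\subsection{The Case $n_2'=n_2$}

\begin{teo}\label{teo:S}
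If $n_2'=n_2$ and $(Q)$ holds, then $\Lc_A$ satisfies property $(S)$.
\end{teo}

\begin{proof}
We use the notation of Lemma~\ref{lem:Q}.

{\bf1.} Let $\Ac_\omega$ be the space of the integrable kernels $k_\omega(u)$ with $u$ continuous. Equivalently, its elements are radial and their transforms are constant on the fibres of $y\mapsto\lambda(y)$. We claim that, if $\omega_k\to\omega$, $F_k\in\Ac_{\omega_k}$ and $F_k\to F$ in $L^1$, then $F\in\Ac_\omega$.

By Lemma~\ref{lem:lim}, it suffices to approximate two points $y,\tilde y$ with $\lambda(y)=\lambda(\tilde y)$ by points over $\omega_k$ with the same property. The $S_h$ are independent, so we may treat each class separately. If $N_h(\omega)>0$, keep the same Laguerre indices. If $N_h(\omega_k)=0$, keep the same points. If $0<N_h(\omega_k)\to0$, we may assume by continuity that $y$ and $\tilde y$ have positive entries. Then $\tilde y-y$ is a limit of vectors $2N_h(\omega_k)(c_jk_j)\in K$ with integer $k_j$, and the claim follows.

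{\bf2.} For a subspace $E$ of $\gf_2^*$, let $\Bc$ be the space of $F\in\Sc(\gf_1\times E)$ such that $F(\,\cdot\,,\omega)\in\Ac_\omega$ for every $\omega\in E$. It contains the functions $\Kc_E(m)\colon(x,\omega)\mapsto k_\omega(m(\,\cdot\,,\omega))(x)$, for $m\in\Sc(\R^H\times E)$. We prove by induction on $\dim E$ that it contains nothing else. By {\bf1}, the case $E=\gf_2^*$ is the theorem.

Call a class \emph{trivial} if $N_h$ vanishes on $E$. For each of the other classes choose a non-zero linear form on $E$ which is bounded by $N_h$, and let $\Pi$ be the product of these forms. If $\ell$ is one of them and $F\in\Bc$, the inductive hypothesis for $\ker\ell$ and Hadamard's lemma give $F=\Kc_E(m)+\ell F_1$, with $F_1$ Schwartz. By {\bf1}, $F_1\in\Bc$. Iterating, we find $m_j$ and $F_L\in\Bc$ such that
\[
F=\sum_{j<L}\Pi^j\Kc_E(m_j)+\Pi^LF_L\qquad\text{for every }L.
\]
As in Borel's lemma, put $m=\sum_j\Pi^jm_j\,\zeta(\Pi/\eps_j)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$ and $\eps_j\to0$ fast enough. Then $m$ is a Schwartz function, and $F-\Kc_E(m)\in\Pi^L\Sc$ for every $L$. So we may assume that $F\in\Pi^L\Sc$ for every $L$. This holds trivially if $\Pi=1$, and in particular if $E=\{0\}$.

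{\bf3.} Let $V''$ be the sum of the trivial $V_h$, and $q(\xi)=(\langle A_\eta\xi,\xi\rangle)_\eta$ for $\xi\in V''$. For a non-trivial class, let $\Gamma_h$ be the uniformly discrete set of the points $\sum_{j\in I_h}c_j(2\gamma_j+1)a_j$. For $\sigma\in\prod\Gamma_h$, represented by $\gamma$, and for $\Pi(\omega)\neq0$, set
\[
w_\sigma(\omega,\xi)=\int F(x,\omega)\,\Phi_\gamma(x)\,e^{-i\langle\xi,x\rangle}\,\dd x\qquad(\xi\in V''),
\]
where $\Phi_\gamma$ involves only the non-trivial classes. This is the value of the multiplier of $F(\,\cdot\,,\omega)$ at $\sum N_h(\omega)\sigma_h+q(\xi)$, so it depends neither on $\gamma$ nor on the frame.

Use finitely many local analytic frames of $V_h$, homogeneous of degree $0$ in $\omega$, and the bound $|\ell_k^{(j)}|\leq C_j(1+k)^j$. Each $\omega$-derivative of $\Phi_\gamma$ is then bounded by a polynomial in $|x|,|\omega|,|\sigma|$ and $1/|\Pi(\omega)|$. Applying $\Lc^\omega_{\eta_0}$ to $F$ preserves our assumptions, and multiplies $w_\sigma$ by $\sum N_h(\omega)\sigma_{h,\eta_0}+|\xi|^2$. It follows that every derivative of $w_\sigma$ is
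\[
O\big(|\Pi(\omega)|^L(1+|\omega|+|\xi|+|\sigma|)^{-L}\big)\qquad\text{for every }L.
\]
Take $\Ec$ from Lemma~\ref{lem:comp}, and bump functions $\zeta_h$ on $S_h$ with $\zeta_h(0)=1$ whose translates by $\Gamma_h$ have disjoint supports. For $\lambda=\lambda''+\sum\lambda_h\in\bigoplus S_h$, where $\lambda''$ collects the trivial classes, define
\[
m(\lambda,\omega)=\sum_\sigma(\Ec w_\sigma(\omega,\,\cdot\,))(\lambda'')\prod_h\zeta_h\Big(\frac{\lambda_h}{N_h(\omega)}-\sigma_h\Big),
\]
and set $m=0$ where $\Pi=0$. By the estimates, $m$ is a Schwartz function on $(\bigoplus S_h)\times E$. Any Schwartz extension of it satisfies $\Kc_E(m)=F$ where $\Pi\neq0$, hence everywhere.
\end{proof}

\subsection{The Case $n_2'<n_2$}

We return to the setting of Section~\ref{sec:3.3}, and put $B=\{\nu\colon\rho(\nu)\leq1\}$. For a Schwartz function $F(w)$, let $\|F\|_l$ be the largest of the numbers $\sup|w^\alpha\partial^{\alpha'}F|$ with $|\alpha|,|\alpha'|\leq l$. For $f\in\Sc(G)$, $\|f\|_l$ refers to $(x,\omega)\mapsto f^\omega(x)$. We begin with an estimate in the variable $\lambda$ alone.

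\begin{lem}\label{lem:1D}
There is a semi-algebraic function $\kappa\geq1$ on $B$ with the following property. Suppose that $\nu\in B$ and that $F\in\Sc(\gf_1\times Z)$ has a symbol $u$ over $\nu$ which vanishes on $[2,\infty)$. Then $u$ is smooth on $[\rho(\nu),\infty)$, and
\[
\|u\|_{C^k}\leq C\kappa(\nu)^l\|F\|_l,
\]
where $C$ and $l$ depend only on $k$.
\end{lem}

\begin{proof}
{\bf1.} Suppose that $\omega=(\nu,z)\in W$, and take a frame with $b_1=0$. By Lemmas~\ref{lem:norm} and~\ref{lem:def},
\[
u(N(\omega)+t)=\int F(z)(x)\,\mathrm J_0(\sqrt t\,|P_1x|)\,e^{-\frac14\langle|J_\omega|x,x\rangle}\,\dd x\qquad(t\geq0).
\]
Since $|\partial_t^k\mathrm J_0(\sqrt t\,r)|\leq r^{2k}$, the estimate holds on $[N(\omega),\infty)$ with $\kappa=1$. This settles the case in which $\{\nu\}\times\Delta_\nu$ meets $W$, where we set $\kappa(\nu)=1$.

{\bf2.} Otherwise $\Delta_\nu=\{z_0\}$. With a unit vector $e\in Z$ fixed once and for all, put $\omega(s)=(\nu,z_0+se)$ and $\phi(s)=N(\omega(s))$. Let $s_1$ be the least $s>0$ such that $\omega(s)\in W$ or $\phi(s)=2$; it is bounded uniformly in $\nu$. Let $\kappa=\kappa(\nu)$ be the least number $\geq1$ such that
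\[
\kappa s_1\geq1,\qquad\kappa\phi'(s)\geq s,\qquad\kappa\det J_{\omega(s)}\geq(s_1-s)^{2n}\qquad(0<s<s_1).
\]
It is finite, because $\phi$ is convex with $\phi''(0)>0$ by Lemma~\ref{lem:norm}, and $\det J_{\omega(s)}$ is a polynomial of degree at most $2n$ without zeros in $[0,s_1)$. It is semi-algebraic by the Tarski--Seidenberg theorem.

The estimate holds on $[\phi(s_1),\infty)$, by {\bf1} or by the assumption on $u$. Let $\tilde u$ be a compactly supported Seeley extension of the restriction of $u$ to this half-line, and subtract $z\mapsto k_{(\nu,z)}(\tilde u)$ from $F$. We may thus assume that $u$ vanishes there. Then $F(z_0+se)=0$ for $s\geq s_1$. By Taylor's formula, for every $L$ the $s$-derivatives of $F(z_0+se)$ are $O((s_1-s)^L\|F\|_l)$ in every polynomially weighted $L^1$ norm, for a suitable $l$.

{\bf3.} On bounded sets of $\omega$, the least eigenvalue of $-J_\omega^2$ is at least a constant times $\det J_\omega$. So the derivatives of $|J_\omega|=(-J_\omega^2)^{1/2}$ are bounded by powers of $1/\det J_\omega$. Consider the function $M(s)=M_F(z_0+se)=u(\phi(s))$.

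On an interval $|s|\leq\delta$, with $\delta$ a negative power of $\kappa$ times a constant, all the derivatives of $\phi$ are bounded by powers of $\kappa$. So are those of $M$, up to a factor $\|F\|_l$. Also, $\phi''(0)\geq1/\kappa$. After shrinking $\delta$ to another number of the same form, $w=s\sqrt{(\phi(s)-\phi(0))/s^2}$ is a coordinate on this interval, and the derivatives of $w$ and of its inverse are bounded by powers of $\kappa$. In this coordinate $M=u(\rho(\nu)+w^2)$. By Whitney's lemma on even functions~\cite{Whitney}, $u$ is smooth up to $\rho(\nu)$, and $u^{(k)}$ is bounded by the $2k$-th $w$-derivative of $M$. This gives the estimate on $[\rho(\nu),\phi(\delta')]$, with $\delta'$ of the same form as $\delta$.

On $[\delta',s_1)$ we have $u^{(k)}(\phi(s))=(\phi'(s)^{-1}\partial_s)^kM(s)$. Here $1/\phi'\leq\kappa/\delta'$, and the derivatives of $|J_{\omega(s)}|$ are bounded by powers of $\kappa/(s_1-s)$. By {\bf2}, this expression is at most $C\kappa^l(s_1-s)\|F\|_l$. So the estimate holds, and all the derivatives of $u$ tend to $0$ at $\phi(s_1)$.
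\end{proof}

\begin{teo}\label{teo:S2}
Assume that $\card(H)=1$ and $n_2'<n_2$. If there are no traps, then $\Lc_A$ satisfies property $(S)$.
\end{teo}

\begin{proof}
Take $f\in\Sc_{\Lc_A}(G)$, and let $m$ be the multiplier given by Lemma~\ref{lem:sym}. In {\bf1}--{\bf3} we assume that $m=0$ for $\lambda\geq2$.

Consider the functions $p(\lambda,\nu)$ which are polynomial in $\nu$, with smooth coefficients supported in $[-2,2]$, and let $|p|_k$ be the largest $C^k$ norm of the coefficients. For every $l$ there is $k$ such that $\|\Kc(p)\|_l\leq C|p|_k$, with $C$ depending on the degree. Call $p$ an \emph{$L$-approximant} of $f$ at $\nu_0$ if $\nu\mapsto(f-\Kc(p))_\nu$ vanishes to order $L$ at $\nu_0$. Finally, set $\|f\|_{\nu_0,l}=\max_{|\alpha|\leq l}\|\partial_\nu^\alpha f_{\nu_0}\|_l$.

{\bf1.} We claim that, for every $\nu_0\in B$ and every $L$, there is an $L$-approximant $p$ of degree $<L$ such that, for every $k$,
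\begin{equation}\label{eq:app}
|p|_k\leq C\kappa(\nu_0)^l\|f\|_{\nu_0,l},
\end{equation}
with $C$ and $l$ depending only on $k$ and $L$.

For $L=0$ take $p=0$. Given $p$ for $L$, let $F_v=\lim_{\tau\to0^+}\tau^{-L}(f-\Kc(p))_{\nu_0+\tau v}$. It is a homogeneous polynomial of degree $L$ in $v$. By Lemma~\ref{lem:sym} it has a symbol $u_v$, which is a homogeneous polynomial in $v$ by~\eqref{eq:M}. By Lemma~\ref{lem:1D}, its coefficients are smooth and satisfy a bound of the form~\eqref{eq:app}. Extend them by Seeley's operator, with supports in $[-2,2]$, and add $u_{\nu-\nu_0}(\lambda)$ to $p$. The new $F_v$ have symbol $0$, so they vanish by Lemmas~\ref{lem:def} and~\ref{lem:key}. Thus the new $p$ is an $(L+1)$-approximant.

{\bf2.} Next we remove the factor $\kappa$. We claim that, for all $k$ and $L$, there are $L$-approximants at all the points of $B$, of bounded degree, with $|p|_k\leq C\|f\|_l$. Take the sets $B_i$ and the exponent $q$ of Lemma~\ref{lem:loj}. On $B_0$ the claim follows from {\bf1}. Assume that it holds on $B_{i-1}$ for all $k$ and $L$.

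Take $\nu_1\in B_i\setminus B_{i-1}$, and a nearest point $\nu_0\in B_{i-1}$, at distance $\delta$. Let $l$ be as in~\eqref{eq:app}, and take $L'\geq(q+1)l$. Choose an $L'$-approximant $p_0$ at $\nu_0$ for which $|p_0|_k$ and $\|\Kc(p_0)\|_{L'+l}$ are bounded by a seminorm of $f$. By Taylor's formula, $\|f-\Kc(p_0)\|_{\nu_1,l}=O(\delta^{L'-l})$. By {\bf1}, $f-\Kc(p_0)$ has an $L$-approximant $p_1$ at $\nu_1$ with
\[
|p_1|_k=O(\delta^{-ql}\delta^{L'-l})=O(1).
\]
Then $p_0+p_1$ is the required approximant.

{\bf3.} Let $p$ be such an $L$-approximant at $\nu_0$, with $k$ large. By~\eqref{eq:M}, for $\lambda>\rho(\nu)$ and $\nu\in B$,
\[
|(m-p)(\lambda,\nu)|\leq\sup_z\|(f-\Kc(p))^{(\nu,z)}\|_{L^1}\leq C\|f\|_l\,|\nu-\nu_0|^L .
\]
Replace $p$ by its Taylor polynomial at $(\lambda_0,\nu_0)$. We see that $m$ has a Taylor expansion of order $L$ at every point of $\Sigma^\circ\cap\{\lambda<1\}$, with uniformly bounded coefficients and remainders. The converse of Taylor's theorem shows that $m$ is smooth there, and that each derivative is bounded by a seminorm of $f$.

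{\bf4.} For general $f$, multiply $m$ by a cut-off in $\lambda$, and apply {\bf3} to all the dilates of $f$. We obtain $|\partial^\alpha m|\leq C(1+\lambda)^{C_\alpha}\|f\|_l$ on $\Sigma^\circ$, with $C_\alpha$ and $l$ depending only on $\alpha$. Applying this to $\Lc_{\eta_0}^jf$ for all $j$, we see that all the derivatives of $m$ decrease rapidly. Decompose $m$ dyadically, extend each rescaled piece by Stein's operator, and cut it off. The sum is a Schwartz function. It agrees with $m$ on $\Sigma$, because $m$ is continuous in $\lambda$ up to the boundary.
\end{proof}

\section{Equivalent Conditions for the Full Family}\label{sec:6}

The theorem of this section extends~\cite[Theorem 7.4]{C2}, apart from its two conditions on continuous multipliers, to all $MW^+$ groups. Those two conditions are covered by Theorem~\ref{teo:RL}. We need a form of~\cite[Lemma 5.1]{C2}, for which we give a short proof.

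\begin{lem}\label{lem:equi}
Let $\mu$ be a linear mapping on $\R^d$ which is proper on $\R_+^d$ and whose kernel is spanned by integer vectors. Let $s_k\to0^+$ and $\lambda_k\to\lambda$, and assume that the sets $X_k=\mu^{-1}(\lambda_k)\cap s_k(2\N+1)^d$ are not empty. Then the uniform probability measures on the $X_k$ converge to the normalized Lebesgue measure of the polytope $X=\mu^{-1}(\lambda)\cap\R_+^d$.
\end{lem}

\begin{proof}
Any limit point $\sigma$ is a probability measure on $X$. Let $I$ be the set of the coordinates which do not vanish identically on $X$. The relative interior $X^\circ$ is where they are all positive, and the direction of $X$ is the rational space $D=\ker\mu\cap\R^I$. Approximate $w\in D$ by $w_k\in2s_k(D\cap\Z^d)$. If $x\in X_k$ and $x+w_k$ has positive coordinates in $I$, then $x+w_k\in X_k$. In the limit, $\sigma(E-w)\leq\sigma(E)$ for every Borel set $E\subseteq X^\circ$. So $\sigma$ is a multiple of the Lebesgue measure on $X^\circ$, and it does not charge the relative boundary.
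\end{proof}

\begin{teo}\label{teo:main}
Let $G$ be any $MW^+$ group, $\Lc_H$ any finite commuting family of homogeneous sub-Laplacians on $G$, and $n_2'=n_2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\chi$ admits a continuous representative;
\item[(ii)] $\Lc_A$ satisfies property $(S)$;
\item[(iii)] $\Lc_A$ is functionally complete;
\item[(iv)] $\Lc_H$ satisfies condition $(Q)$.
\end{enumerate}
They imply property $(RL)$.
\end{teo}

\begin{proof}
We know that (iv) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Step {\bf1} of the proof of Theorem~\ref{teo:S} and Lemma~\ref{lem:cont} show that (iv) implies $(RL)$.

{\bf(iii) $\Rightarrow$ (iv).} We use Chevalley's notion of replica~\cite{Chevalley}. Regard $J$ as an invertible matrix over the field $\Bbbk$ of real rational functions on $\gf_2^*$. Let $\mathfrak t$ be the $\Bbbk$-space of the matrices which, acting as derivations on the tensor powers of $\gf_1\otimes\Bbbk$, annihilate every tensor annihilated by all the $A_\eta J$. This definition commutes with extensions of the field.

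Given a chart $U$, extend $\Bbbk$ to the field of quotients of the complex-valued real-analytic functions on $U$. The range of $P_j$ then has a basis $e_j^\pm$ with $A_\eta Je_j^\pm=\pm ia_{j,\eta}b_je_j^\pm$. The annihilated tensors are spanned by the products of the $e_j^\pm$ whose signed multiplicities form a vector of $R_U$. A matrix annihilates all the $e_j^+\otimes e_j^-$ exactly when it acts by $e_j^\pm\mapsto\pm i\phi_je_j^\pm$ for some $\phi$. It then belongs to the extension of $\mathfrak t$ exactly when $\sum k_j\phi_j=0$ for every $k\in R_U$. Hence $\dim\mathfrak t=n-\mathrm{rank}\,R_U$ for every chart.

If $(Q)$ fails, then $\dim\mathfrak t>r$. So there is a matrix $A(\omega)$ such that $AJ\in\mathfrak t$ and $A$ is not a $\Bbbk$-linear combination of the $A_\eta$. Clearing denominators, we take $A$ polynomial. On each chart $A=\sum\alpha_jP_j$ with $\alpha_j=\phi_j/b_j$, and in particular $A$ is symmetric. The differential operator
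\[
\mathcal D=-\sum_{i,l}A_{il}(-iT_1,\dots,-iT_{n_2})X_iX_l
\]
acts on the joint eigenspace of index $\gamma$ by the scalar $\sum\phi_j(\omega)(2\gamma_j+1)$. As $\phi$ annihilates $R_U$, this scalar depends only on $\lambda_\gamma(\omega)$ for almost every $\omega$. So $\mathcal D=m(\Lc_A)$ for some $m$.

If $m$ were a polynomial, then, for almost every $\omega$, the identity $m(\lambda(y),\omega)=\sum\alpha_j(\omega)y_j$ would hold on $Y$, hence on $\R^n$. So $\alpha(\omega)$ would annihilate $K$, and $A(\omega)$ would be a combination of the $A_\eta$. This contradicts the choice of $A$.

{\bf(i) $\Rightarrow$ (iv).} By (F2) and (F3), for almost every $\omega$,
\begin{equation}\label{eq:chi}
\chi(\lambda,\omega;x,t)=e^{i\omega(t)}\times\text{the mean of $\Phi_\gamma(x)$ over }\{\gamma\colon\lambda_\gamma(\omega)=\lambda\}.
\end{equation}
Take a point $\omega$ of a chart $U$ whose only integer relations are those of $R_U$, and such that~\eqref{eq:chi} holds at $s\omega$ for almost every $s>0$. Given $y\in\R_+^n$, let $s\to0$ through such values, with $sb_j(\omega)(2\gamma_j+1)\to y_j$. Along a subsequence, continuity gives
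\[
\chi(\lambda(y),0;x,0)=\int\prod_j\mathrm J_0(\sqrt{\tilde y_j}\,|P_jx|)\,\dd\sigma(\tilde y),
\]
where $\sigma$ is a probability measure carried by $y+b(\omega)\spn R_U$. By the injectivity of the Fourier transform, $\sigma$ is determined by $\lambda(y)$. Hence $K\subseteq b(\omega)\spn R_U$, which is $(Q)$.

{\bf(iv) $\Rightarrow$ (i).} Use the notation of Lemma~\ref{lem:Q}. For $(\sum\lambda_h,\omega)\in\Sigma$, let $\chi_h(x)$ be the mean of $\prod_{j\in I_h}\varphi_{b_j,y_j}(|P_jx|)$ over the admissible $y$ with $\sum_{j\in I_h}y_ja_j=\lambda_h$. The mean is taken for the counting measure if $N_h(\omega)>0$, and for the Lebesgue measure of the polytope if $N_h(\omega)=0$. By~\eqref{eq:chi}, $e^{i\omega(t)}\prod\chi_h$ represents $\chi$.

The function $\chi_h$ does not depend on the frame. In the first case it is a normalized kernel of a spectral projector. In the second case, given the sums of the $y_j$ over the blocks, $y$ is uniformly distributed on a product of simplices. So $\chi_h$ is the Fourier transform of a mixture of uniform measures on products of spheres in the blocks, and the mixing measure does not involve the frame.

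To prove continuity along a sequence, we may therefore assume that the frames converge. If $N_h>0$ at the limit, the set of indices $\gamma$ is eventually constant. If $N_h$ tends to $0$ through positive values, apply Lemma~\ref{lem:equi} in the variables $y_j/c_j$. Sequences on which $N_h=0$ reduce to this case by a diagonal argument. So $\chi$ is continuous on $\Sigma\times G$, and Tietze's theorem concludes the proof.
\end{proof}

\section{Traps and Examples}\label{sec:7}

We first show that traps destroy both properties. The mechanism is related to the example of a non-polyhedral convex set in~\cite[Remark 2.5]{C2}. Until Corollary~\ref{cor:gen}, we assume that $\card(H)=1$ and $n_2'<n_2$.

\begin{prop}\label{prop:trap}
Let $n_2'=2$, and let $\nu_0$ be flat. Suppose that $g$ exists and that $g_v$ has a unique minimum point for some $v$. Then some element of $\Sc_{\Lc_A}(G)$ has no continuous multiplier.
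\end{prop}

\begin{proof}
We have $\nu_0\neq0$, and $v\notin\R\nu_0$ by the homogeneity of $N$. So $\omega=t(\nu_0+\tau v,z)$ defines coordinates $(t,\tau,z)$ near the fibre over $\nu_0$. The degree $k$ is even, since otherwise $g_{-v}=-g_v$ would be convex as well. Near $\{0\}\times\Delta_{\nu_0}^\circ$, write
\[
N(\nu_0+\tau v,z)=c(\tau)+\tau^k\tilde g(\tau,z),
\]
where $c$ is a polynomial, $\tilde g$ is analytic, and $\tilde g(0,\,\cdot\,)=g_v-\min g_v$. Choose $\eps>0$ so that $X=\{\tilde g(0,\,\cdot\,)\leq2\eps\}$ is compact in $\Delta_{\nu_0}^\circ$. Take $\zeta\in C_c^\infty(-\eps,\eps)$ with $\zeta(0)=1$, and a bump function $\psi$ with small support and $\psi(1,0)=1$. For $\tau\neq0$ define
\[
m(\lambda,t(\nu_0+\tau v))=\psi(t,\tau)\,\zeta\Big(\frac{\lambda/t-c(\tau)}{\tau^k}\Big),
\]
and let $m=0$ elsewhere.

For small $\tau\neq0$, convexity gives $N(\nu_0+\tau v,z)>c(\tau)+\eps\tau^k$ for $z\notin X$. So $m$ vanishes at all the eigenvalues over such points. For $z\in X$ the $b_j$ are bounded below, so that $m$ vanishes at $\lambda_\gamma(\omega)$ for $\gamma\neq0$. By (F2), $f=\Kc(m)$ is given by
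\[
f^\omega(x)=(2\pi)^{-n}(\det J_\omega)^{1/2}\,\psi(t,\tau)\,\zeta(\tilde g(\tau,z))\,e^{-\frac14\langle|J_\omega|x,x\rangle}
\]
for $z\in X$, and by $0$ otherwise. This is smooth in $\omega$, with compact support outside $W$; hence $f\in\Sc(G)$. But $M_f(\nu_0,z)=\zeta(\tilde g(0,z))$ is not constant on $X$, while $N(\nu_0,z)$ is. Lemma~\ref{lem:cont} gives the result.
\end{proof}

By an \emph{admissible quotient} we mean an $MW^+$ quotient of $G$ by a subspace of $\spn(T_1,\dots,T_{n_2'})$, endowed with the image of $\Lc_A$. Passing to it amounts to restricting $\nu$ to a subspace.

\begin{teo}\label{teo:trap}
If $n_2'\leq2$, then $(RL)$, $(S)$ and the absence of traps are equivalent. For every $n_2'$, the following are equivalent:
\begin{enumerate}
\item[(i)] every admissible quotient satisfies $(RL)$;
\item[(ii)] every admissible quotient satisfies $(S)$;
\item[(iii)] no admissible quotient has a trap.
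\end{enumerate}
\end{teo}

\begin{proof}
The absence of traps is sufficient by Theorems~\ref{teo:RL2} and~\ref{teo:S2}. If $\nu$ is a trap, with $v_0$ as in Definition~\ref{def:trap}, then $\nu$ and $v_0$ are independent, so that $n_2'\geq2$. Restricting to their span gives an admissible quotient to which Proposition~\ref{prop:trap} applies. When $n_2'=2$, this quotient is $G$.
\end{proof}

The next corollary contains Theorems 5.7, 6.5 and 8.3 of~\cite{C2}.

\begin{cor}\label{cor:gen}
Properties $(RL)$ and $(S)$ hold in each of the following cases:
\begin{enumerate}
\item $G$ is a Métivier group;
\item $n_2'\leq1$;
\item $N$ is piecewise linear;
\item $\spn(T_1,\dots,T_{n_2'})$ lies outside a certain null subset of the Grassmannian.
\end{enumerate}
\end{cor}

\begin{proof}
In case 1 there are no flat points, by Lemma~\ref{lem:norm}. Case 2 was seen in the preceding proof. In case 3, $N$ is linear wherever it is analytic, so that $g$ never exists. Finally, if there is a flat point, then every direction in $Z$ is the direction of a segment in the unit sphere of $N$. These directions form a null set~\cite{ELR}, whence case 4.
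\end{proof}

We close with two examples, in which $\mathbb H$ denotes the quaternions.

\begin{ex}\label{ex:1}
Let $\gf_1=\mathbb H$, let $\gf_2^*$ be a subspace of dimension at least $2$ of the imaginary quaternions, and set $J_\omega x=\omega x+\vartheta x\omega$, with $0<\vartheta<1$. The eigenvalues of $|J_\omega|$ are $(1\pm\vartheta)|\omega|$. The larger one belongs to the plane spanned by $1$ and $\omega$, which varies with $\omega$. By Corollary~\ref{cor:RL}, the full family satisfies $(RL)$ for every $\vartheta$. By Theorem~\ref{teo:main}, it satisfies $(S)$ if and only if $\vartheta$ is rational. So the equivalence of $(RL)$ and $(S)$ in~\cite[Theorem 7.4]{C2} does not extend to all Métivier groups.
\end{ex}

\begin{ex}\label{ex:2}
Let $\gf_1=\mathbb H^2$, $n_2=4$, $n_2'=3$, and
\[
J_{(\nu,z)}(x_1,x_2)=\big(((\nu_1+z)\mathbf i+\nu_2\mathbf j)x_1,\ ((\nu_1-z)\mathbf i+\nu_3\mathbf j)x_2\big).
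\]
Then $G$ is the product of two complexified Heisenberg groups, and
\[
N(\nu,z)=2\sqrt{(\nu_1+z)^2+\nu_2^2}+2\sqrt{(\nu_1-z)^2+\nu_3^2}.
\]
The flat points are the non-zero multiples of $(1,0,0)$. At this point $\Delta_\nu=[-1,1]$, and
\[
g(v,z)=\frac{v_2^2}{1+z}+\frac{v_3^2}{1-z}.
\]
Since $g_{(0,1,0)}$ is injective, there are no traps, and $(RL)$ and $(S)$ hold.

Now pass to the admissible quotient defined by $\nu_2=\nu_3$. It has dimension $11$, with $n_2=3$ and $n_2'=2$. Here $g(v,z)=2v_2^2/(1-z^2)$, so that there is a trap. The family $(\Lc,-iT_1,-iT_2)$ on this group has a Schwartz kernel with no continuous multiplier, and both properties fail. By Corollary~\ref{cor:gen}, the values $n_2=3$ and $n_2'=2$ are the least possible. The example also shows that neither property passes to quotients.
\end{ex}

\begin{small}
\begin{thebibliography}{99}
\bibitem{ADR1} F.\ Astengo, B.\ Di Blasio, F.\ Ricci, Gelfand transforms of polyradial Schwartz functions on the Heisenberg group, \emph{J.\ Funct.\ Anal.} 251 (2007), 772--791.
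\bibitem{ADR2} F.\ Astengo, B.\ Di Blasio, F.\ Ricci, Gelfand pairs on the Heisenberg group and Schwartz functions, \emph{J.\ Funct.\ Anal.} 256 (2009), 1565--1587.
\bibitem{BM} E.\ Bierstone, P.\ D.\ Milman, Composite differentiable functions, \emph{Ann.\ of Math.} 116 (1982), 541--558.
\bibitem{BCR} J.\ Bochnak, M.\ Coste, M.-F.\ Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{C1} M.\ Calzi, Spectral multipliers on $2$-step stratified groups, I, arXiv:1903.00406.
\bibitem{C2} M.\ Calzi, Spectral multipliers on $2$-step stratified groups, II, arXiv:1903.01164.
\bibitem{Chevalley} C.\ Chevalley, A new kind of relationship between matrices, \emph{Amer.\ J.\ Math.} 65 (1943), 521--531.
\bibitem{ELR} G.\ Ewald, D.\ G.\ Larman, C.\ A.\ Rogers, The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space, \emph{Mathematika} 17 (1970), 1--20.
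\bibitem{Geller} D.\ Geller, Fourier analysis on the Heisenberg group. I. Schwartz space, \emph{J.\ Funct.\ Anal.} 36 (1980), 205--254.
\bibitem{Kato} T.\ Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1980.
\bibitem{Martini} A.\ Martini, \emph{Algebras of differential operators on Lie groups and spectral multipliers}, Ph.D.\ thesis, arXiv:1007.1119.
\bibitem{MM} A.\ Martini, D.\ Müller, Spectral multiplier theorems of Euclidean type on new classes of two-step stratified groups, \emph{Proc.\ London Math.\ Soc.} 109 (2014), 1229--1263; arXiv:1306.0387.
\bibitem{MRT} A.\ Martini, F.\ Ricci, L.\ Tolomeo, Convolution kernels versus spectral multipliers for sub-Laplacians on groups of polynomial growth, arXiv:1805.04189.
\bibitem{Seeley} R.\ T.\ Seeley, Extension of $C^\infty$ functions defined in a half space, \emph{Proc.\ Amer.\ Math.\ Soc.} 15 (1964), 625--626.
\bibitem{Stein} E.\ M.\ Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
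\bibitem{Th} S.\ Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Princeton University Press, 1993.
\bibitem{Whitney} H.\ Whitney, Differentiable even functions, \emph{Duke Math.\ J.} 10 (1943), 159--160.
\end{thebibliography}
\end{small}

\end{document}
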